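\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\title{An energy approach to the stochastic Yang-Mills equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

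\begin{document}

\begin{abstract}
We give a short proof that the stochastic Yang-Mills heat equation on the
two-dimensional torus is locally well-posed and pathwise gauge-covariant.
Earlier proofs use regularity structures (Chandra, Chevyrev, Hairer, and Shen)
or para-controlled calculus (Bringmann and Cao). Ours uses an $L^p$-energy
estimate whose Gronwall rate is logarithmic in the cutoff. Complex coordinates
and a backward stochastic convolution make the relevant Wick contractions
vanish, so no renormalization constant has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group, realized as a group of unitary matrices, and
equip its Lie algebra $\g$ with an $\Ad$-invariant inner product. A connection
on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$ is a pair $A=(A_1,A_2)$ of $\g$-valued
fields. The Yang-Mills action, which is the squared $L^2$-norm of the curvature
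$F_A$, is invariant under the gauge transformations
\[
A^g=\Ad_gA-(dg)g^{-1},\qquad g\colon\T^2\to G.
\]
Stochastic quantization \cite{PW81} studies the Yang-Mills measure through the
Langevin equation of this action. The DeTurck trick \cite{DeT83,D85} turns the
Langevin equation into the parabolic system
\begin{equation}\tag{SYM}\label{SYM}
\partial_tA_i=\Delta A_i+[A_j,2\partial_jA_i-\partial_iA_j]
+[[A_i,A_j],A_j]+\xi_i,\qquad A(0)=A_0.
\end{equation}
Here $\xi$ is a $\g^2$-valued space-time white noise and repeated indices are
summed.

The solution $\Psi$ of the linear equation has regularity $0-$, and the
remainder $B=A-\Psi$ has regularity $1-$. Hence the product of $B$ and
$\nabla\Psi$ is not classically defined, and the method of Da Prato and
Debussche \cite{DD02} narrowly fails. Chandra, Chevyrev, Hairer, and Shen
\cite{CCHS22} overcame this with regularity structures \cite{H14}. They proved
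local well-posedness and gauge-covariance, and they discovered that the
logarithmic divergences in \eqref{SYM} cancel. Bringmann and Cao \cite{BC23}
gave a second proof, based on para-controlled calculus \cite{GIP15}. The global
theory has since been developed in \cite{CS23} and, through a covariant
para-controlled calculus, in \cite{BCHZ26}.

This article proves both main theorems of \cite{BC23} by classical PDE
arguments. No result of the articles just cited is used.

\subsection{Main results}

Fix $0<\kappa\ll1$. The H\"older-Besov spaces $\Cs^\alpha$ and
$\Cs^{(\alpha_t,\alpha_x)}_{tx}$ and the spatial frequency cutoffs $P_{\le N}$,
$N\in2^{\mathbb N_0}$, are those of \cite{BC23}; see Section \ref{sec:spaces}.
If a forcing $\eta$ is smooth in space, $\bA(A_0,\eta)$ denotes the maximal
mild solution of \eqref{SYM} with $\eta$ in place of $\xi$. For rougher $\eta$
we set $\bA(A_0,\eta):=\lim_N\bA(A_0,P_{\le N}\eta)$, and we say that it exists
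on $[0,T]$ if this limit exists in $C^0_t\Cs^{-\kappa}_x([0,T]\times\T^2)$.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $S\ge1$. There is an almost surely positive random time $\tau=\tau_S$ with
the following property. Whenever $\|A_0\|_{\Cs^{-\kappa}}\le S$, the solutions
$A_N:=\bA(A_0,P_{\le N}\xi)$ exist on $[0,\tau]$ for all $N\in2^{\mathbb N_0}$
and converge in $C^0_t\Cs^{-\kappa}_x([0,\tau]\times\T^2)$.
\end{theorem}

The proof rests on three observations.
\begin{enumerate}
\item[(i)] \emph{Stability is cheap.} In an energy estimate for the difference
of two solutions, $\Psi_N:=P_{\le N}\Psi$ enters only through $|\Psi_N|^2$,
whose mean is of size $\log N$. Errors therefore grow at most by a factor
$N^{C_*T}$. For short times, it suffices to build from $A_N$ an approximation of
$A_{2N}$ with a polynomially small residual.
\item[(ii)] \emph{The singular term is holomorphic.} For the unknown
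$A_1+\mathrm iA_2$, the only quadratic term that is not a total derivative is
$[A,\partial A]$. Since complex white noise is circularly symmetric, this term
creates no contractions.
\item[(iii)] \emph{Integration by parts replaces the para-controlled Ansatz.}
Write $\partial\Psi$ as the backward heat operator applied to a field $Y$, and
move this operator onto $B$. In the cubic term, the effect is to exchange one
factor $\Psi$ for a field that depends only on the future of the noise. This
removes the remaining contractions.
\end{enumerate}

For the second theorem, let $A=\bA(A_0,\xi)$ and let $g$ solve
\begin{equation}\label{eq:g}
(\partial_tg)g^{-1}=\partial_j\big((\partial_jg)g^{-1}\big)
+\big[\Ad_gA_j,(\partial_jg)g^{-1}\big],\qquad g(0)=g_0.
\end{equation}

\begin{theorem}[Gauge-covariance]\label{thm:gauge}
Let $S\ge1$. There is an almost surely positive random time $\tau=\tau_S$ such
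that, whenever $A_0\in\Cs^{-\kappa}(\T^2\to\g^2)$ and
$g_0\in\Cs^{1-\kappa}(\T^2\to G)$ have norm at most $S$:
\begin{enumerate}
\item[(I)] $A$ and $g$ exist on $[0,\tau]$;
\item[(II)] $\Ad_gP_{\le N}\xi$ converges in
$\Cs_{tx}^{(-1/2-100\kappa,-1-100\kappa)}((0,\tau))$ to a limit $\Ad_g\xi$, and
$\bA(A_0^{g_0},\Ad_g\xi)$ exists on $[0,\tau]$;
\item[(III)] $\bA(A_0,\xi)^g=\bA(A_0^{g_0},\Ad_g\xi)$ on $[0,\tau]$.
\end{enumerate}
\end{theorem}

In both theorems the exceptional null set is independent of the initial data.
The same three observations prove Theorem \ref{thm:gauge}: (iii) defines
$\Ad_g\xi$, and (i) and (ii) control the failure of $\Ad_g$ and $P_{\le N}$ to
commute.

\begin{remark}[Comparison with \cite{CCHS22,BC23}]
We need no model or enhanced data set, no commutator estimates, no space-time
paraproducts, and no counterterms. The stochastic objects are pointwise
products of at most three Gaussian fields, and a single variance computation
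controls them. The cancellations that \cite{BC23} obtains by evaluating and
adding resonances appear here as \eqref{eq:cancel} and \eqref{eq:holo}.
\end{remark}

\begin{remark}[Origin of the ideas]
Playing logarithmic losses against polynomial convergence along dyadic cutoffs
is the method of Debussche and Weber \cite{DW18} for Schr\"odinger equations
with a white noise potential; see also \cite{TV20}. It is in the spirit of
Yudovich \cite{Y63}. Hairer and Rosati \cite{HR23} used an energy estimate with
a logarithmically divergent constant for the stochastic Navier-Stokes equations.
The complex form of the Yang-Mills flow is classical \cite{D85}. Observation
(iii) is a pathwise relative of the forward-backward martingale decomposition
\cite{LZ88} and of the It\^o trick \cite{GJ13}. Our contribution is to combine
these ideas into a local theory for \eqref{SYM}.
\end{remark}

\subsection{Open problems}

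The loss $N^{C_*T}$ forces $\tau$ to lie below a deterministic constant. We do
not discuss continuation to the maximal time of existence, for which the
theories in \cite{CCHS22,BC23} give more information. It would be interesting
to adapt the argument to the Yang-Mills-Higgs model. In three dimensions the
divergences are polynomial, and observation (i) fails.

\subsection{Overview of the article}

Section \ref{sec:prelim} fixes notation and records the algebra. Section
\ref{sec:objects} contains all probabilistic estimates, and the rest of the
article is deterministic. Section \ref{sec:nonlinear} proves the stability
estimate. It is applied in Section \ref{sec:lwp} to obtain Theorem
\ref{thm:lwp} and in Section \ref{sec:gauge} to obtain Theorem \ref{thm:gauge}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parameters}

Set $p:=2/\kappa$. We work on an interval $[0,T]$ with $T\le1$. Implicit
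constants may depend on $G$, $\kappa$, $S$, the cutoff function, and the
realization of $\xi$, but not on $N$, $T$, or the initial data. In exponents,
$C$, $k$, and $\delta$ are positive absolute constants; in particular, they do
not depend on $\kappa$. They change from line to line, but only finitely often,
so we may take $\kappa$ small enough that always $C\kappa\ll\delta$.

\begin{definition}
Let $u=u_N$ be fields on $(0,T]\times\T^2$. We write $u=\bO(t^{-\beta})$ if
\[
\|u(t)\|_{L^\infty}\lesssim(N/t)^{C\kappa}\,t^{-\beta},
\]
and $u=\so(t^{-\beta})$ if $N^\delta u=\bO(t^{-\beta})$. We call distributions
$u=u_N$ \emph{negligible}, and write $u\approx0$, if
\[
|\langle u,\varphi\rangle|\lesssim N^{-\delta}\|\varphi\|_{C^k_{t,x}}
\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\T^2).
\]
We write $u\approx v$ if $u-v\approx0$.
\end{definition}

Clearly $\bO(t^{-\beta})\,\so(t^{-\gamma})=\so(t^{-\beta-\gamma})$. Space and
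time derivatives of negligible fields are negligible. A field is negligible if
$\|u(t)\|_{\Cs^{-1/8}}\lesssim N^{-\delta}t^{-2/3}$, and in particular if
$u=\so(t^{-1/2})$.

\subsection{Explicit geometric formulas}

We identify $A$ with $A_1+\mathrm iA_2\in\g\otimes\mathbb C$, do the same for
$\xi$, and extend the bracket bilinearly. Put
\[
\partial:=\partial_1-\mathrm i\partial_2,\quad
\db:=\partial_1+\mathrm i\partial_2,\quad
\Lc:=\partial_t-\Delta,\quad\Lc^*:=-\partial_t-\Delta.
\]
Then $\partial\db=\Delta$, and
\begin{gather*}
2[A_j,\partial_jA]=[A,\partial A]+[\bar A,\db A],\qquad
2[A_j,\db A_j]=[A,\db\bar A]+[\bar A,\db A],\\
2[[A,A_j],A_j]=[A,[\bar A,A]].
\end{gather*}
Therefore \eqref{SYM} reads $\Lc A=\Nc(A)+\xi$ with
\begin{equation}\label{eq:N}
\Nc(A)=[A,\partial A]+\tfrac12\db[\bar A,A]+\tfrac12[A,[\bar A,A]].
\end{equation}
Since $[v,\partial u]=[u,\partial v]+\partial[v,u]$, we have
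\begin{equation}\label{eq:diff}
\Nc(u+v)-\Nc(u)=[2u+v,\partial v]+\dv\mathcal E_1+\mathcal E_2,
\qquad|\mathcal E_j|\lesssim|v|\,(|u|+|v|)^j.
\end{equation}
For any bilinear product, the Leibniz rule gives
\begin{align}
u\,\Lc^*v&=(\Lc u)v+\Lc^*(uv)+2\partial_j\big((\partial_ju)v\big),
\label{eq:back}\\
u\,\Lc v&=\Lc(uv)+2\partial_j\big((\partial_ju)v\big)-(\partial_tu+\Delta u)v.
\label{eq:forw}
\end{align}
If $v$ is only continuous in time, $u\,\partial_tv$ means
$\partial_t(uv)-(\partial_tu)v$.

We also recall DeTurck's computation. Equation \eqref{SYM} with forcing $\eta$
is $\partial_tA=-D_A^*F_A+D_A\dv A+\eta$, and \eqref{eq:g} says that
$(\partial_tg)g^{-1}=\Ad_g\dv A-\dv A^g$. Since
$\partial_tA^g=\Ad_g\partial_tA-D_{A^g}((\partial_tg)g^{-1})$, spatially smooth
solutions satisfy
\begin{equation}\label{eq:deturck}
\Lc A^g=\Nc(A^g)+\Ad_g\eta.
\end{equation}

\subsection{Function spaces and heat propagator}\label{sec:spaces}

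Let $\rho\colon\mathbb R^2\to[0,1]$ be smooth and even, equal to one on
$[-1,1]^2$, and supported in $[-9/8,9/8]^2$. The multiplier $P_{\le N}$ has
symbol $\rho(n/N)$ and kernel $\check\rho_N(z)=N^2\check\rho(Nz)$ on
$\mathbb R^2$. Set $P_1:=P_{\le1}$ and $P_N:=P_{\le N}-P_{\le N/2}$. The space
$\Cs^\alpha$ is the closure of $C^\infty$ in the norm
$\sup_NN^\alpha\|P_Nu\|_{L^\infty}$. We use Bernstein's inequality,
interpolation, the embedding $L^q\subset\Cs^{-2/q}$, and the following textbook
estimates \cite[Chapter 2]{BCD11}:
\begin{align}
\|uv\|_{\Cs^\beta}&\lesssim\|u\|_{\Cs^\alpha}\|v\|_{\Cs^\beta}
&&(\alpha\ge\beta,\ \alpha+\beta>0),\label{eq:prod}\\
\|uv\|_{\Cs^\alpha}&\lesssim\|u\|_{\Cs^\alpha}\|v\|_{L^\infty}
+\|u\|_{L^\infty}\|v\|_{\Cs^\alpha}&&(\alpha>0),\label{eq:tame}\\
\|e^{t\Delta}u\|_{\Cs^\alpha}&\lesssim t^{-(\alpha-\beta)/2}\|u\|_{\Cs^\beta}
&&(\alpha\ge\beta,\ t\le1).\label{eq:heat}
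\end{align}
If $\alpha>\beta$, the spaces $\Cs^0$ and $\Cs^1$ on the left of
\eqref{eq:heat} may be replaced by $L^\infty$ and $W^{1,\infty}$.

The norm of $\Cs_{tx}^{(\alpha_t,\alpha_x)}$ is
$\sup_{L,N}L^{\alpha_t}N^{\alpha_x}\|P^t_LP_Nu\|_{L^\infty}$, where $P_L^t$ is
the dyadic projection in time. On $(0,T)$ one takes the infimum over extensions.
Extending $W$ constantly outside $[0,T]$, and using that the kernel of
$\partial_tP^t_L$ has mean zero, we get for $0<\gamma<1$
\begin{equation}\label{eq:primitive}
\|\partial_tW\|_{\Cs_{tx}^{(\gamma-1,\alpha)}((0,T))}
\lesssim\sup_{0\le s<t\le T}|t-s|^{-\gamma}\|W(t)-W(s)\|_{\Cs^\alpha}.
\end{equation}

We write $\Ic u(t):=\int_0^te^{(t-s)\Delta}u(s)\,ds$. For continuous $u$, this
means $\Ic\partial_tu=u-e^{t\Delta}u(0)+\Ic\Delta u$. A forcing $\eta$ is called
spatially smooth if $\Ic\eta\in C_t^0C_x^\infty$. For such $\eta$ and
$A_0\in\Cs^{-\kappa}$, the solution $A=\bA(A_0,\eta)$ is given by the usual
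contraction argument in the norm
$\sup_t(t^\kappa\|A\|_{L^\infty}+t^{1/2+\kappa}\|\nabla A\|_{L^\infty})$. It is
continuous in $\Cs^{-\kappa}$, it is smooth in $x$ for $t>0$, and it continues
as long as its $\Cs^{-\kappa}$-norm stays bounded. Uniformly over bounded sets
of data, it exists for a positive time and satisfies
\begin{equation}\label{eq:classical}
\|A(t)-e^{t\Delta}A_0-\Ic\eta(t)\|_{L^\infty}\to0\qquad(t\to0).
\end{equation}

\section{Explicit stochastic objects}\label{sec:objects}

For $t\in[0,1]$, define the forward and backward stochastic convolutions
\[
\Psi(t):=\int_0^te^{(t-s)\Delta}\xi(s)\,ds,\qquad
\Theta(t):=\int_t^1e^{(s-t)\Delta}\xi(s)\,ds.
\]
Thus $\Lc\Psi=\xi=\Lc^*\Theta$, and $\Psi(t)$ is independent of $\Theta(t)$. On
$\xi$, $\Psi$, and $\Theta$, a subscript $N$ means that $P_{\le N}$ has been
applied. Let $\db^{-1}$ invert $\db$ on the nonzero Fourier modes and annihilate
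constants, and set $Y_N:=-\frac12\db^{-1}(\Psi_N+\Theta_N)$. Since
$\Lc^*(\Psi+\Theta)=-2\Delta\Psi$,
\begin{equation}\label{eq:Y}
\Lc^*Y_N=\partial\Psi_N,\qquad\db Y_N=\tfrac12(\mu-\Psi_N-\Theta_N),
\end{equation}
where $\mu:=\int_0^1\widehat\xi(s,0)\,ds$ is a random constant. Superscripts
$\mathsf a,\mathsf b$ denote components in an orthonormal basis of $\g$.

\begin{definition}[Monomials]\label{def:mono}
A \emph{monomial of level $N$ and order $d$} is a pointwise product
$X=\prod_{j=1}^\nu\sigma_j(D)\Gamma_j$ with $1\le\nu\le3$ such that:
\begin{enumerate}
\item[(a)] each $\Gamma_j$ is a component of $\Psi$, $\Theta$, $\bar\Psi$, or
$\bar\Theta$, and no two of them are complex conjugates of each other;
\item[(b)] the symbols $\sigma_j$ are deterministic and supported in
$|n|\le4N$, at least one of them is supported in $\langle n\rangle\ge N$, and
$\prod_j\sup|\sigma_j|\lesssim N^d$.
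\end{enumerate}
\end{definition}

The bracket of a basis vector with itself vanishes. Hence a bracket
$[\bar\Psi,\Psi]$, with any multipliers on its two factors, involves only the
products $\bar\Psi^{\mathsf a}\Psi^{\mathsf b}$ with $\mathsf a\ne\mathsf b$.
It is therefore compatible with (a).

\begin{proposition}[Control of monomials]\label{prop:mono}
For each dyadic $N$, fix $O(\log2N)$ monomials of level $N$. Almost surely they
all satisfy, uniformly in $t\in[0,1]$ and $\alpha\in[-1,2]$,
\begin{equation}\label{eq:mono}
\|X(t)\|_{\Cs^\alpha}\lesssim N^{d+\alpha+\kappa/2},\qquad
\|\Ic X(t)\|_{L^\infty}\lesssim N^{d-2+\kappa/2}.
\end{equation}
One may replace $\Cs^0$ by $L^\infty$, and the bounds are uniform under
translations of the individual factors. If $\nu=2$ and conjugate factors are
allowed, the same bounds hold for $X-\E X$.
\end{proposition}

\begin{proof}
The Fourier coefficients of $\xi_1^{\mathsf a}+\mathrm i\xi_2^{\mathsf a}$ are
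independent, circularly symmetric complex white noises in time. Thus any two
fields $\Gamma,\Gamma'$ as in (a) obey
\[
\big|\E\,\widehat\Gamma(t,n)\overline{\widehat{\Gamma'}(s,n')}\big|
\lesssim\mathbf 1_{n=n'}\langle n\rangle^{-2}e^{-|t-s||n|^2/2}.
\]
Moreover, $\E\,\Gamma(t,x)\Gamma'(t,x')=0$ unless $\Gamma'=\bar\Gamma$. This
follows from circular symmetry, the independence of different components, and
the independence of $\Psi(t)$ and $\Theta(t)$. In Wick's formula for the
covariance of $X$, every factor of one copy is therefore paired with a factor of
the other copy. For $\nu=2$, subtracting $\E X$ has the same effect. The factor
with $\langle n\rangle\ge N$ contributes $N^{-2}e^{-cN^2|t-s|}$, and its
frequency is determined by the others. Summing over each other frequency costs
$\log2N$. Hence
\[
\big|\E\,\widehat X(t,n)\overline{\widehat X(s,n')}\big|
\lesssim\mathbf 1_{n=n'}\mathbf 1_{|n|\le12N}\,N^{2d-2}(\log2N)^2e^{-cN^2|t-s|}.
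\]
Summing over $n$, and in the second case integrating in time, we find
\[
\E|P_LX(t,x)|^2\lesssim L^2N^{2d-2}(\log2N)^2,\qquad
\E|\Ic X(t,x)|^2\lesssim N^{2d-4}(\log2N)^3,
\]
and $P_LX=0$ for $L\gg N$. Gaussian hypercontractivity \cite{J97} extends these
bounds to all moments. In every $L^q(\Omega)$, the fields are H\"older
continuous in $t$, $x$, and the translation parameters, with constants
polynomial in $N$. Kolmogorov's criterion on cubes of side $N^{-C}$ and a union
bound now show that \eqref{eq:mono} fails at level $N$ with probability
$O(N^{-1})$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

We apply the proposition to the monomials that occur below, all of which are
built from the fields $\Psi_K,\Theta_K,Y_K$, their conjugates, and their
derivatives. Telescoping over dyadic levels shows that $\Psi_N\to\Psi$ and
$\Theta_N\to\Theta$ in $C_t^0\Cs_x^{-\kappa}$, with rate $N^{-1/9}$ in
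$C^0_t\Cs_x^{-1/8}$. It also gives, uniformly in $t$ and $z,z'\in\mathbb R^2$,
\begin{gather}
\|\Psi_N\|_{L^\infty}+\|\Theta_N\|_{L^\infty}+\|Y_N\|_{W^{1,\infty}}
\lesssim N^\kappa,\qquad\|\Psi_N\|_{\Cs^{2\kappa}}\lesssim N^{3\kappa},
\label{eq:linear}\\
\big\|\Psi_N^{\mathsf a}(\cdot-z')\,\partial\Psi_N^{\mathsf b}(\cdot-z)
\big\|_{\Cs^{-1+\kappa}}\lesssim N^{2\kappa},\label{eq:holo}\\
\big\||\Psi_N|^2-\E|\Psi_N|^2\big\|_{\Cs^{-1/8}}\lesssim1,\qquad
\E|\Psi_N|^2\le C_G\log2N,\label{eq:wick}
\end{gather}
with a deterministic constant $C_G$.

Finally, let $\vartheta_K:=\Theta_{2K}-\Theta_K$ and
$W_K(t):=\int_0^t(\xi_{2K}-\xi_K)\,ds$. The time increments of these Gaussian
fields have variance $\lesssim K^2|t-s|$. The same Kolmogorov argument gives,
almost surely,
\begin{equation}\label{eq:time}
\|W_K(t)-W_K(s)\|_{L^\infty}+\|\vartheta_K(t)-\vartheta_K(s)\|_{L^\infty}
\lesssim K^{1+\kappa}|t-s|^{1/2-\kappa}.
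\end{equation}
From now on we fix a realization of $\xi$ for which all these bounds hold.

\section{Nonlinear estimates}\label{sec:nonlinear}

\begin{definition}[Approximate solutions]\label{def:approx}
Let $\eta=\eta_N$ be spatially smooth. Fields
$a=a_N\in C([0,T];\Cs^{-\kappa})$ are \emph{approximate solutions with forcing
$\eta$} if:
\begin{enumerate}
\item[(a)] $a=\bO(1)$, and $|a|\le|\Psi_N|+b$ with
$\|b\|_{L^8_{t,x}}\lesssim1$;
\item[(b)] $\Lc a=\Nc(a)+\eta+\dv f+r$, where $f=\so(t^{-1/3})$,
$r=\bO(t^{-1/2})$, and $r\approx0$.
\end{enumerate}
We also assume, without any uniformity in $N$, that $a,f,r\in
C((0,T];C^\infty)$ and $\Nc(a)\in L^1_tL^\infty_x$.
\end{definition}

The last assumption will be evident in both applications. Note that any term of
size $\so(t^{-1/2})$ can be included in $r$.

\begin{proposition}[Stability]\label{prop:stab}
There is a deterministic $T_0>0$ such that the following holds for $T\le T_0$.
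If $a$ is an approximate solution with forcing $\eta$ and $N$ is large, then
$\bA(a(0),\eta)$ exists on $[0,T]$ and
\[
\|\bA(a(0),\eta)-a\|_{L^\infty_tL^p_x}\lesssim N^{-\delta}.
\]
The time $T_0$ depends only on $\kappa$, $G$, $\rho$, and the absolute exponents
in Definition \ref{def:approx}. The threshold for $N$ depends, in addition, only
on the implicit constants there and in \eqref{eq:wick}.
\end{proposition}

We first convert weak smallness into strong smallness.

\begin{lemma}\label{lem:weak}
If $r=\bO(t^{-1/2})$ and $r\approx0$, then
$\|\Ic r(t)\|_{L^\infty}+t^{1/4}\|\nabla\Ic r(t)\|_{L^\infty}\lesssim
N^{-\delta}$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and $0<\ell\le1$. In the integral for $\Ic r(t,x)$ or
$\nabla\Ic r(t,x)$, insert a smooth cutoff in $s$ that is supported in
$[\ell,t-\ell]$ and equals one on $[2\ell,t-2\ell]$. The truncated kernel is a
test function of $C^k$-norm $\lesssim\ell^{-k-2}$, so it contributes
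$\lesssim N^{-\delta}\ell^{-k-2}$. The remaining times lie in a set
$E\subset(0,t)$ of measure at most $4\ell$. We have
$\|r(s)\|_{L^\infty}\lesssim N^{C\kappa}s^{-2/3}$ and, by H\"older's inequality,
\[
\int_Es^{-2/3}\,ds\lesssim\ell^{1/3},\qquad
\int_E(t-s)^{-1/2}s^{-2/3}\,ds\lesssim\ell^{1/12}t^{-1/4}.
\]
Choose $\ell=N^{-\delta/(k+3)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
\emph{Step 1: Removing $r$.} Let $a':=a-\Ic r$. By Lemma \ref{lem:weak} and
\eqref{eq:diff} with $u=a'$ and $v=\Ic r$, the field $a'$ still satisfies (a),
with a new $b$, and
\[
\Lc a'=\Nc(a')+\eta+\dv f'+r',\qquad
\|f'\|_{L^2_tL^\infty_x}+\|r'\|_{L^1_tL^\infty_x}\lesssim N^{-\delta}.
\]
Let $A:=\bA(a(0),\eta)$ and $w:=A-a'$. Since
$w=\Ic(\Nc(A)-\Nc(a)-\dv f)$, we have $w(t)\to0$ in $L^\infty$ as $t\to0$. We
work on the maximal interval on which $A$ exists and $\|w\|_{L^p}\le1$.

\emph{Step 2: Energy estimate.} Pair the equation
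\[
\Lc w=\Nc(a'+w)-\Nc(a')-\dv f'-r'
\]
with $|w|^{p-2}w$, insert \eqref{eq:diff}, and integrate the divergences by
parts. With $\mathcal D:=\int|w|^{p-2}|\nabla w|^2$, Young's inequality yields
\begin{align*}
\frac1p\frac{d}{dt}\|w\|_{L^p}^p+\frac12\mathcal D
&\le C_p\int(|a'|^2+|w|^2)|w|^p\\
&\quad+C_p\|f'\|_{L^\infty}^2\|w\|_{L^p}^{p-2}
+C_p\|r'\|_{L^\infty}\|w\|_{L^p}^{p-1},
\end{align*}
where $C_p$ is deterministic. By (a) and \eqref{eq:wick},
\[
|a'|^2+|w|^2\le2C_G\log2N+\mathcal V,\qquad
\mathcal V:=2\big(|\Psi_N|^2-\E|\Psi_N|^2\big)+2b^2+|w|^2,
\]
and $\|\mathcal V\|_{H^{-1/2}}\lesssim1+\|b\|_{L^4_x}^2$. Put $v:=|w|^{p/2}$, so
that $\|v\|_{H^1}^2\lesssim\mathcal D+\|w\|_{L^p}^p$. The embedding
$W^{1,4/3}\subset H^{1/2}$ and Ladyzhenskaya's inequality give
\[
\|v^2\|_{H^{1/2}}\lesssim\|v\|_{L^4}\|v\|_{H^1}
\lesssim\|v\|_{L^2}^{1/2}\|v\|_{H^1}^{3/2}.
\]
Hence
$C_p\int\mathcal Vv^2\le\frac12\mathcal D+\Lambda(t)\|w\|_{L^p}^p$ with
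$\Lambda\lesssim1+\|b\|_{L^8_x}^8$. It follows that
\[
\frac{d}{dt}\|w\|_{L^p}^2\le(C_*\log2N+2\Lambda)\|w\|_{L^p}^2
+2C_p\big(\|f'\|_{L^\infty}^2+\|r'\|_{L^\infty}\big),
\qquad C_*:=4C_pC_G.
\]
Since $\int_0^T\Lambda\lesssim1$, Gronwall's lemma gives
$\|w\|_{L^p}^2\lesssim N^{C_*T-\delta}$. Take $T_0:=\min(1,\delta/(2C_*))$. For
large $N$ we then have $\|w\|_{L^p}\le1/2$. As $L^p\subset\Cs^{-\kappa}$, the
solution cannot blow up, and the interval is all of $[0,T]$.
\end{proof}

Stability gives only $L^p$-bounds. The next lemma recovers a derivative at a
small cost. Write $B_N:=A_N-\Psi_N$, so that $\Lc B_N=\Nc(\Psi_N+B_N)$ and
$B_N(0)=A_0$. Consider the hypothesis
\begin{equation}\tag{$H_N$}\label{eq:HN}
B_N\text{ exists on }[0,T]\quad\text{and}\quad
\|B_N-e^{t\Delta}A_0\|_{L^\infty_tL^p_x}\le1.
\end{equation}

\begin{lemma}[Smoothing]\label{lem:smooth}
If \eqref{eq:HN} holds, then
$\|B_N(t)\|_{W^{1,\infty}}\lesssim N^{C\kappa}t^{-1/2-\kappa}$. Moreover,
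$\|B_N\|_{\Cs^{2\kappa}}\lesssim(N/t)^{C\kappa}$ and
$\|B_N\|_{\Cs^{1/4}}\lesssim N^{C\kappa}t^{-1/7}$.
\end{lemma}

\begin{proof}
Write $B=B_N$ and $\beta=\frac12+\kappa$. The quantity
$\mathfrak m:=\sup_tt^\beta\|B(t)\|_{W^{1,\infty}}$ is finite. The hypothesis
gives $\|B\|_{\Cs^{-\kappa}}\lesssim1$ and $\|B\|_{L^p}\lesssim t^{-\kappa}$, so
$\|B\|_{\Cs^\kappa}\lesssim\mathfrak m^{1/2}t^{-\beta/2}$ by interpolation.
Split $\Nc(\Psi_N+B)=R_1+R_2$, where
\begin{gather*}
R_1:=[\Psi_N,\partial\Psi_N]+\partial[B,\Psi_N]
+\tfrac12\db\big([\bar\Psi_N,\Psi_N]+[\bar\Psi_N,B]+[\bar B,\Psi_N]\big),\\
|R_2|\lesssim(|\Psi_N|+|B|)|\nabla B|+(|\Psi_N|+|B|)^3.
\end{gather*}
By \eqref{eq:linear}, \eqref{eq:holo}, and $L^{p/3}\subset\Cs^{-3\kappa}$,
\[
\|R_1\|_{\Cs^{-1+\kappa}}\lesssim N^{C\kappa}(1+\mathfrak m^{1/2})t^{-\beta/2},
\qquad
\|R_2\|_{\Cs^{-3\kappa}}\lesssim N^\kappa\mathfrak m\,t^{-\beta-\kappa}
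+(N/t)^{3\kappa}.
\]
For $\lambda\ge1$, apply Duhamel's formula to
$(\Lc+\lambda)B=R_1+R_2+\lambda B$ and use \eqref{eq:heat}. In the term that is
linear in $\mathfrak m$, use $e^{-\lambda(t-s)}\le(\lambda(t-s))^{-1/4}$. This
gives
\[
\mathfrak m\lesssim N^{C\kappa}(1+\mathfrak m^{1/2})
+\lambda^{-1/4}N^\kappa\mathfrak m+\lambda.
\]
Taking $\lambda$ to be a large multiple of $N^{4\kappa}$ yields
$\mathfrak m\lesssim N^{C\kappa}$. The other two bounds follow by interpolation
with $\Cs^{-\kappa}$.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

Theorem \ref{thm:lwp} follows by induction from the next proposition.

\begin{proposition}[Doubling the cutoff]\label{prop:double}
There is a threshold $N_*$, independent of $T\le T_0$ and of
$\|A_0\|_{\Cs^{-\kappa}}\le S$, with the following property. If $N\ge N_*$ and
\eqref{eq:HN} holds, then $B_{2N}$ exists on $[0,T]$ and
\[
\|B_{2N}-B_N\|_{L^\infty_tL^p_x}\le N^{-\delta}.
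\]
\end{proposition}

\begin{proof}
We construct an approximate solution with forcing $\xi_{2N}$. Abbreviate
\begin{gather*}
B:=B_N,\quad A:=\Psi_N+B,\quad A^+:=\Psi_{2N}+B,\\
\psi:=\Psi_{2N}-\Psi_N,\quad y:=Y_{2N}-Y_N,\quad
J:=[\bar A,A],\quad J^+:=[\bar A^+,A^+],\\
Z:=[\Psi_{2N},\partial\Psi_{2N}]-[\Psi_N,\partial\Psi_N].
\end{gather*}
All monomials in this proof have level $N$. The components of $\psi$, $y$, and
$Z$ are sums of monomials of order $0$, $-1$, and $1$, respectively. By Lemma
\ref{lem:smooth}, $B=\bO(1)$ and $\nabla B=\bO(t^{-1/2})$. Proposition
\ref{prop:mono} and \eqref{eq:prod} give two rules.
\begin{enumerate}
\item[(M1)] If $X$ has order $0$ and $c$ is a polynomial of degree at most two
in $B$ and $\bar B$, then
$\|cX\|_{\Cs^{-1/8}}\lesssim N^{-1/9}t^{-2/7}$. In particular, $cX\approx0$.
\item[(M2)] If $X$ has order $1$, then $\|\Ic X\|_{L^\infty}\lesssim N^{-1/2}$.
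In particular, $X=\Lc\Ic X\approx0$.
\end{enumerate}
Rule (M1) applies to $[B,\psi]$ and to
\[
J^+-J=[\bar\psi,\Psi_{2N}]+[\bar\Psi_N,\psi]+[\bar B,\psi]+[\bar\psi,B].
\]

\emph{Step 1: The corrector.} Define
\[
H:=Z+\partial[B,\psi]+\tfrac12\db(J^+-J),\qquad\chi:=\Ic H,\qquad a:=A^++\chi.
\]
By (M1), (M2), and \eqref{eq:heat}, we have
$\|\chi\|_{L^\infty_{t,x}}\lesssim N^{-\delta}$. By \eqref{eq:linear},
\eqref{eq:holo}, and Lemma \ref{lem:smooth}, we have
$\|H\|_{\Cs^{-1+\kappa}}\lesssim(N/t)^{C\kappa}$, and so $\nabla\chi=\bO(1)$.
Condition (a) of Definition \ref{def:approx} holds, with $2N$ in place of $N$
and $b=|B|+|\chi|$.

From \eqref{eq:N} we obtain
\[
\Nc(A^+)-\Nc(A)=H+2[\psi,\partial B]+\tfrac12[A^+,J^+]-\tfrac12[A,J].
\]
Since $\Lc a=\Nc(A)+H+\xi_{2N}$, formula \eqref{eq:diff} with $u=A^+$ and
$v=\chi$ gives
\begin{gather*}
\Nc(a)+\xi_{2N}-\Lc a=r+\dv\so(1)+\so(1),\\
r:=2[\psi,\partial B]+[2A^++\chi,\partial\chi]
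+\tfrac12[A^+,J^+]-\tfrac12[A,J].
\end{gather*}
Clearly $r=\bO(t^{-1/2})$. It remains to show that $r\approx0$.

\emph{Step 2: Integration by parts.} Move the derivative $\partial$ in the first
two terms of $r$ to the other factor. The total derivatives are negligible, and
so is $[\chi,\partial(2B+\chi)]=\so(t^{-1/2})$. By \eqref{eq:Y}, what is left of
these two terms is
\[
2[B,\partial\psi]+2[\chi,\partial\Psi_{2N}]=2[B,\Lc^*y]+2[\chi,\Lc^*Y_{2N}].
\]
Now apply \eqref{eq:back}. The fields $[B,y]$, $[\partial_jB,y]$, and
$[\chi,Y_{2N}]$ are $\so(t^{-1/2})$, and
\[
[\partial_j\chi,Y_{2N}]=\partial_j[\chi,Y_{2N}]-[\chi,\partial_jY_{2N}]\approx0.
\]
Therefore
\begin{equation}\label{eq:r}
r\approx2[\Nc(A),y]+2[H,Y_{2N}]+\tfrac12[A^+,J^+]-\tfrac12[A,J].
\end{equation}

\emph{Step 3: The first two terms of \eqref{eq:r}.} We have $y=\so(1)$ and
\[
\Nc(A)=[\Psi_N,\partial\Psi_N]+[B,\partial\Psi_N]+\tfrac12\db J+\bO(t^{-1/2}).
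\]
The brackets of the first two summands with $y$ contain no conjugates and have
order $0$. They are negligible by (M1). Since $[J,y]=\so(1)$,
\[
2[\Nc(A),y]\approx[\db J,y]\approx[\db y,J].
\]
Next, $[Z,Y_{2N}]\approx0$ by (M2), while (M1) gives
\[
[\partial[B,\psi],Y_{2N}]
=\partial[[B,\psi],Y_{2N}]-[[B,\psi],\partial Y_{2N}]\approx0.
\]
Also $[J^+-J,Y_{2N}]\approx0$, by (M1), \eqref{eq:linear}, and \eqref{eq:prod}.
Hence
\[
2[H,Y_{2N}]\approx[\db(J^+-J),Y_{2N}]\approx[\db Y_{2N},J^+-J].
\]

\emph{Step 4: The cancellation.} Insert the last results into \eqref{eq:r} and
use the second identity in \eqref{eq:Y}:
\begin{equation}\label{eq:cancel}
\begin{aligned}
r&\approx\big[\db Y_{2N}+\tfrac12A^+,J^+\big]-\big[\db Y_N+\tfrac12A,J\big]\\
&=\tfrac12[B+\mu,J^+-J]-\tfrac12\big([\Theta_{2N},J^+]-[\Theta_N,J]\big).
\end{aligned}
\end{equation}
The field $\Psi$ has disappeared from the outer slot of the bracket. Expand $J$
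and $J^+$ and telescope. Each resulting term is a monomial of order $0$ times a
polynomial of degree at most two in $B$ and $\bar B$. Indeed, the only conjugate
Gaussian factor is $\bar\Psi$, and it meets $\Psi$ only inside a bracket
$[\bar\Psi,\Psi]$. Rule (M1) shows that $r\approx0$.

Proposition \ref{prop:stab} now gives
$\|A_{2N}-a\|_{L^\infty_tL^p_x}\lesssim N^{-\delta}$. Since
$B_{2N}-B_N=A_{2N}-a+\chi$, the claim follows after decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Choose a dyadic $N_0\ge N_*$ such that the dyadic sum
$\sum_{N\ge N_0}N^{-\delta}$ is at most $1/2$. By \eqref{eq:classical}, there is
$0<\tau\le T_0$ such that, for all $N\le N_0$ and all
$\|A_0\|_{\Cs^{-\kappa}}\le S$, the field $B_N$ exists on $[0,\tau]$ and
$\|B_N-e^{t\Delta}A_0\|_{L^\infty_tL^p_x}\le1/2$. We can take $\tau$ to be a
measurable function of the random constants in Section \ref{sec:objects}.

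By induction, Proposition \ref{prop:double} shows that \eqref{eq:HN} holds on
$[0,\tau]$ for all $N$. The exponents do not deteriorate in this induction,
because they do not occur in \eqref{eq:HN}. The differences $B_{2N}-B_N$ are
summable in $L^\infty_tL^p_x\subset L^\infty_t\Cs_x^{-\kappa}$, and $\Psi_N$
converges in $C_t^0\Cs_x^{-\kappa}$. Hence $A_N$ converges.
\end{proof}

Let $A_\infty=\Psi+B_\infty$ be the limit. Interpolating between Proposition
\ref{prop:double} and Lemma \ref{lem:smooth}, we also obtain, for
$N\le M\le\infty$,
\begin{equation}\label{eq:rates}
\begin{gathered}
\|A_N\|_{\Cs^{-\kappa}}+t^{1/7}\|B_N\|_{\Cs^{1/4}}\lesssim1,\\
\|A_M-A_N\|_{\Cs^{-1/8}}+t^{1/7}\|B_M-B_N\|_{\Cs^{1/4}}\lesssim N^{-\delta}.
\end{gathered}
\end{equation}

\section{Gauge-covariance}\label{sec:gauge}

For $N\le\infty$, let $g_N$ solve \eqref{eq:g} with $A_N$ in place of $A$, and
put $U_N:=\Ad_{g_N}$. This is a complex-linear isometry of
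$\g\otimes\mathbb C$. We omit the subscript $\infty$. By \eqref{eq:deturck},
$A_N^{g_N}$ solves \eqref{SYM} with forcing $U_N\xi_N$. We shall correct it to
an approximate solution with forcing $P_{\le N}(U\xi)$.

\subsection{The gauge transformation}

Define
\[
\|g\|_{\mathcal X}:=\sup_{0<t\le\tau}
\big(\|g(t)\|_{\Cs^{1-\kappa}}+t^{1/7}\|g(t)\|_{\Cs^{5/4}}\big).
\]

\begin{lemma}\label{lem:g}
After decreasing $\tau$, all $g_N$ exist on $[0,\tau]$, and for
$N\le M\le\infty$
\begin{equation}\label{eq:gbounds}
\|g_N\|_{\mathcal X}\lesssim1,\qquad
\|g_M-g_N\|_{\mathcal X}\lesssim N^{-\delta},\qquad
\|\partial_tg\|_{\Cs^{-2\kappa}}\lesssim t^{-1/2}.
\end{equation}
For finite $N$, we have $\|\nabla g_N\|_{L^\infty}\lesssim t^{-\kappa}$ and
$\partial_tg_N,\nabla^2g_N=\bO(t^{-1/2})$. The same estimates hold for $U_N$.
\end{lemma}

\begin{proof}
Since $g^{-1}=g^*$, equation \eqref{eq:g} reads
\begin{equation}\label{eq:gpoly}
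\Lc g=-(\partial_jg)g^*\partial_jg+gA_jg^*\partial_jg-(\partial_jg)A_j
=:Q_0+Q_jA_j.
\end{equation}
Here $Q_0$ and the linear maps $Q_j$ are polynomials in $g$, $g^*$, and their
gradients. On bounded subsets of $\mathcal X$, the quantities $t^{2/7}Q_0$ and
$t^{1/7}Q_j$ are bounded in $\Cs^{1/4}$ and depend on $g$ in a Lipschitz way. By
\eqref{eq:prod}, the right side of \eqref{eq:gpoly}, multiplied by $t^{2/7}$, is
bounded and Lipschitz in $\Cs^{-1/8}$ on bounded sets of
$(g,A)\in\mathcal X\times C_t^0\Cs_x^{-1/8}$. Since
\[
\int_0^t(t-s)^{-11/16}s^{-2/7}\,ds\lesssim t^{3/112},
\]
Duhamel's formula is a contraction in $\mathcal X$ for small $\tau$. Its fixed
point is Lipschitz in $(g_0,A)$. With \eqref{eq:rates}, this proves the first two
bounds in \eqref{eq:gbounds}. For smooth $g_0$ and $A$, equation \eqref{eq:g} is
the harmonic map heat flow with a drift tangent to $G$, so its solution stays in
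$G$. By approximation, the same holds in general.

The right side of \eqref{eq:gpoly} is also $\lesssim t^{-2/7}$ in
$\Cs^{-\kappa}$. Thus \eqref{eq:heat} gives
$\|g\|_{\Cs^{2-2\kappa}}\lesssim t^{-1/2}$, and the equation then bounds
$\partial_tg$. For finite $N$, the right side is
$\lesssim(N/t)^{C\kappa}t^{-2/7}$ in $\Cs^{2\kappa}$, by \eqref{eq:linear} and
Lemma \ref{lem:smooth}. In the same way, this controls $g_N$ in $\Cs^{2+\kappa}$
and $\partial_tg_N$ in $L^\infty$. The bound on $\nabla g_N$ follows by
interpolation. Finally, $U_N$ is bilinear in $(g_N,g_N^*)$.
\end{proof}

By the Leibniz rule, $U_N$ satisfies an equation
\begin{equation}\label{eq:U}
\Lc U_N=\widetilde Q_0+\widetilde Q_jA_{N,j},
\end{equation}
whose coefficients are evaluated at $g_N$ and obey the same bounds as $Q_0$ and
$Q_j$.

\subsection{The rotated noise}

\begin{proposition}\label{prop:noise}
The fields $U\xi_N$ converge in $\Cs_{tx}^{(-1/2-6\kappa,-1-4\kappa)}((0,\tau))$
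to a limit $\eta$. Moreover,
\begin{equation}\label{eq:eta}
\eta-U_M\xi_M=\partial_tu_M+v_M,\qquad
\|u_M(t)\|_{\Cs^{-3}}+t^{2/7}\|v_M(t)\|_{\Cs^{-3}}\lesssim M^{-\delta},
\end{equation}
where $u_M$ is continuous on $[0,\tau]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Convergence as distributions.} For $M\le\infty$ and $N<\infty$,
formula \eqref{eq:back} gives
\begin{equation}\label{eq:Uxi}
U_M\xi_N=\Lc^*(U_M\Theta_N)+2\partial_j\big((\partial_jU_M)\Theta_N\big)
+(\Lc U_M)\Theta_N.
\end{equation}
By \eqref{eq:U},
\[
(\Lc U_M)\Theta_N=(\widetilde Q_0+\widetilde Q_jB_{M,j})\Theta_N
+\widetilde Q_j(\Psi_{M,j}\otimes\Theta_N).
\]
The real fields $\Psi_{M,j}$ are linear combinations of $\Psi_M$ and
$\bar\Psi_M$. The product of dyadic pieces of $\Psi_{M,j}$ and $\Theta_N$ at
scales $K$ and $K'$ therefore consists of monomials of order $0$ and level
$\max(K,K')$. By Proposition \ref{prop:mono}, $\Psi_{M,j}\otimes\Theta_N$
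converges in $C_t^0\Cs_x^{-1/8}$ at rate $\min(M,N)^{-1/9}$. By \eqref{eq:rates}
and \eqref{eq:gbounds}, the coefficients converge in $\Cs^{1/4}$ at rate
$M^{-\delta}t^{-2/7}$. So \eqref{eq:prod} yields a limit $V$ with
\begin{equation}\label{eq:V}
\|(\Lc U_M)\Theta_N-V\|_{\Cs^{-1/8}}\lesssim\min(M,N)^{-\delta}t^{-2/7}.
\end{equation}
The products $U_M\Theta_N$ and $(\partial_jU_M)\Theta_N$ converge at the same
rate, the first without a weight. Thus
\[
\eta:=\Lc^*(U\Theta)+2\partial_j\big((\partial_jU)\Theta\big)+V
\]
is the distributional limit of $U\xi_N$, and \eqref{eq:eta} holds with
$u_M=U_M\Theta_M-U\Theta$.

\emph{Step 2: The norm.} By \eqref{eq:primitive}, it suffices to prove for
$K\ge2$ that
\begin{equation}\label{eq:increment}
\Big\|\int_s^tU\,dW_K\Big\|_{\Cs^{-1-4\kappa}}
\lesssim K^{-\kappa}|t-s|^{1/2-6\kappa}.
\end{equation}
Split $U=U^\lo+U^\hi$ with $U^\lo:=P_{\le K/2}U$. An integration by parts gives
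\[
\int_s^tU^\lo\,dW_K=U^\lo(t)\big(W_K(t)-W_K(s)\big)
-\int_s^t\partial_tU^\lo(t')\big(W_K(t')-W_K(s)\big)\,dt'.
\]
Since $\|\partial_tU^\lo\|_{L^\infty}\lesssim K^{2\kappa}t^{-1/2}$,
\eqref{eq:time} bounds this in $L^\infty$ by $K^{1+3\kappa}|t-s|^{1/2-\kappa}$.
Its spatial frequencies are of size $K$, so it satisfies \eqref{eq:increment}.
The same integration by parts, estimated in $\Cs^{-2\kappa}$, shows that the
initial term $U\xi_2$ belongs to the required space.

For the high frequencies, \eqref{eq:back} gives
\begin{align*}
U^\hi\partial_tW_K={}&-\partial_t(U^\hi\vartheta_K)-\Delta(U^\hi\vartheta_K)
+2\partial_j\big((\partial_jU^\hi)\vartheta_K\big)\\
&+(\Lc U)\vartheta_K-(\Lc U^\lo)\vartheta_K.
\end{align*}
The last four terms are $\lesssim K^{-\kappa}t^{-2/7}$ in $\Cs^{-1-4\kappa}$,
which is enough after integration in time. Indeed:
\begin{itemize}
\item $\|U^\hi\vartheta_K\|_{\Cs^{1-3\kappa}}\lesssim K^{-\kappa}$ by
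\eqref{eq:tame}, since $\|U^\hi\|_{L^\infty}\lesssim K^{-1+\kappa}$;
\item $\|(\partial_jU^\hi)\vartheta_K\|_{L^\infty}\lesssim
K^{-1/4+\kappa}t^{-1/7}$;
\item $(\Lc U)\vartheta_K$ is controlled by \eqref{eq:V};
\item $(\Lc U^\lo)\vartheta_K$ has frequencies of size $K$ and is
$\lesssim K^{1/8+\kappa}t^{-2/7}$ in $L^\infty$.
\end{itemize}
For the first term, \eqref{eq:gbounds} gives
$\|U(t)-U(s)\|_{\Cs^{-2\kappa}}\lesssim|t-s|^{1/2}$. Together with
$\|\vartheta_K\|_{\Cs^{3\kappa}}\lesssim K^{4\kappa}$ and \eqref{eq:time}, this
implies
\[
\big\|(U^\hi\vartheta_K)(t)-(U^\hi\vartheta_K)(s)\big\|_{\Cs^{-2\kappa}}
\lesssim\min\big(K^{-1+2\kappa},\,K^{4\kappa}|t-s|^{1/2-\kappa}\big).
\]
The geometric mean with weights $10\kappa$ and $1-10\kappa$ is at most
$K^{-\kappa}|t-s|^{1/2-6\kappa}$. This proves \eqref{eq:increment}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauge}}

Claim (I) follows from Theorem \ref{thm:lwp} and Lemma \ref{lem:g}. The first
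half of (II) follows from Proposition \ref{prop:noise}, with $\Ad_g\xi=\eta$.
For the rest, we must show that
\begin{equation}\label{eq:goal}
\bA(A_0^{g_0},P_{\le N}\eta)\to A^g\qquad\text{in }C^0_t\Cs^{-\kappa}_x.
\end{equation}

\emph{Step 1: The approximate solution.} Let $M:=N^k$, where the integer $k\ge2$
is chosen so that $k\delta\ge7$ for the $\delta$ in \eqref{eq:eta}. As $k$ is
absolute, the symbol $\bO$ has the same meaning for $M$ as for $N$. Define
\begin{gather*}
\widetilde A:=A_N^{g_N}=U_N\Psi_N+\widetilde B,\qquad
\widetilde B:=U_NB_N-(\db g_N)g_N^{-1},\\
\phi:=P_{\le N}(U_M\Psi_M)-U_N\Psi_N,\qquad
e:=\Ic P_{\le N}(\eta-U_M\xi_M),\\
a:=\widetilde A+\phi+e.
\end{gather*}
Then $a(0)=A_0^{g_0}$. Lemmas \ref{lem:smooth} and \ref{lem:g} give
\[
\widetilde B=\bO(1),\qquad\nabla\widetilde B=\bO(t^{-1/2}),\qquad
\|\widetilde B\|_{L^p}\lesssim t^{-\kappa}.
\]
By \eqref{eq:eta} and Bernstein's inequality,
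$\|e\|_{L^\infty_tW^{1,\infty}_x}\lesssim N^6M^{-\delta}\le N^{-1}$. Since
$\Psi_N=P_{\le N}\Psi_M$, we can write
\begin{equation}\label{eq:phi}
\phi=\int\check\rho_N(z)\,m_z\,\Psi_M(\cdot-z)\,dz,\qquad
m_z:=U_M(\cdot-z)-U_N.
\end{equation}
By \eqref{eq:gbounds},
\begin{equation}\label{eq:m}
\|m_z\|_{L^\infty}+t^{1/7}\|\nabla m_z\|_{L^\infty}\lesssim
N^{-\delta}+|z|^{1/4},
\end{equation}
and the integral of the right side against $|\check\rho_N|$ is
$\lesssim N^{-\delta}$. Hence $\|\phi\|_{L^\infty_{t,x}}\lesssim N^{-\delta}$.
Since $|U_N\Psi_N|=|\Psi_N|$, condition (a) of Definition \ref{def:approx}
holds. By \eqref{eq:deturck}, the residual is
\begin{equation}\label{eq:residual}
\begin{aligned}
\Lc a-\Nc(a)-P_{\le N}\eta
={}&\big(U_N\xi_N+\Lc\phi-P_{\le N}(U_M\xi_M)\big)\\
&-\big(\Nc(a)-\Nc(\widetilde A)\big).
\end{aligned}
\end{equation}
We verify condition (b) for the two lines separately.

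\emph{Step 2: The linear part.} By \eqref{eq:forw}, the first line of
\eqref{eq:residual} equals $-2\partial_jf_j+r$, where
\begin{gather*}
f_j:=\int\check\rho_N(z)\,(\partial_jm_z)\Psi_M(\cdot-z)\,dz,\\
r:=P_{\le N}\big((\partial_tU_M+\Delta U_M)\Psi_M\big)
-(\partial_tU_N+\Delta U_N)\Psi_N.
\end{gather*}
Here $f_j=\so(t^{-1/7})$ by \eqref{eq:m}, and $r=\bO(t^{-1/2})$ by Lemma
\ref{lem:g}. As $\phi$ and $f_j$ are negligible, \eqref{eq:eta} shows that
\[
r\approx U_N\xi_N-P_{\le N}(U_M\xi_M)\approx\eta-P_{\le N}\eta\approx0.
\]
The last step holds because $\eta$ is a distribution of bounded order and
$\|\varphi-P_{\le N}\varphi\|_{C^k}\lesssim N^{-1}\|\varphi\|_{C^{k+1}}$.

\emph{Step 3: The nonlinear part.} Applying \eqref{eq:diff} with $v=\phi$ and
then with $v=e$, we get
\[
\Nc(a)-\Nc(\widetilde A)=[2\widetilde A+\phi,\partial\phi]+\dv\so(1)+\so(1).
\]
We have
\[
2\widetilde A+\phi=2\widetilde B
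+\int\check\rho_N(z')\,m'_{z'}\Psi_M(\cdot-z')\,dz',\qquad
m'_{z'}:=U_M(\cdot-z')+U_N,
\]
and $\|m'_{z'}\|_{L^\infty}+t^{1/7}\|\nabla m'_{z'}\|_{L^\infty}\lesssim1$. The
contribution of $\widetilde B$ is
\[
2\partial[\widetilde B,\phi]-2[\partial\widetilde B,\phi]
=\dv\so(1)+\so(t^{-1/2}).
\]
In the contribution of the integral, insert \eqref{eq:phi}. If $\partial$ falls
on $m_z$, the result is $\so(t^{-1/7})$. Otherwise, the integrand is a sum of
terms $cX$, where $c$ is the product of an entry of $m'_{z'}$ and an entry of
$m_z$, and
\[
X=\Psi_M^{\mathsf a}(\cdot-z')\,\partial\Psi_M^{\mathsf b}(\cdot-z).
\]
No conjugate appears here, because $U_M$ and $U_N$ are complex-linear. By
\eqref{eq:holo}, the field $q:=(\Delta-1)^{-1}X$ is $\lesssim M^{2\kappa}$ in
$W^{1,\infty}$, uniformly in $z$ and $z'$. Moreover,
\[
cX=\dv(c\nabla q)-\nabla c\cdot\nabla q-cq.
\]
By \eqref{eq:m}, integration in $z$ and $z'$ yields
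$\dv\so(1)+\so(t^{-1/7})$.

\emph{Step 4: Conclusion.} We have shown that $a$ is an approximate solution
with forcing $P_{\le N}\eta$. Decrease $\tau$, if necessary, so that it lies
below the deterministic time $T_0$ for this application of Proposition
\ref{prop:stab}. For large $N$, the solution $\bA(A_0^{g_0},P_{\le N}\eta)$ then
exists on $[0,\tau]$, and its distance to $a$ tends to zero in
$L^\infty_tL^p_x\subset L^\infty_t\Cs^{-\kappa}_x$. Also $\phi+e\to0$ uniformly.
Finally, $A_N^{g_N}\to A^g$ in $C^0_t\Cs^{-\kappa}_x$, by Theorem \ref{thm:lwp},
\eqref{eq:gbounds}, and \eqref{eq:prod}. This proves \eqref{eq:goal}. \qed

\end{document}
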